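# Exponentially many metastable states in a disorder-free confocal cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular chain of atoms in a confocal cavity realizes an Ising model with a single parameter $\alpha=p/q$ and no quenched disorder. Zero-temperature simulations up to $q\simeq60$ indicated that its number of metastable states grows exponentially with $q$. We prove exponential growth and show that it survives thermal fluctuations. At every sufficiently small fixed ratio $T/T_c>0$, for a set of denominators of positive density and all numerators, the exact free energy has at least $e^{cq}$ nondegenerate local minima. Each traps single-spin-flip dynamics for a time exponential in the number of atoms. At $T=0$ we prove the bound $\exp(q/\log^{20}q)$ for an infinite family of denominators. Both results rest on one mechanism: an ordered state leaves a sublattice without field, and the reaction of this sublattice stabilizes defects in the order.

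---

Multimode cavity quantum electrodynamics (CQED) produces long-range, sign-changing interactions between atoms [1,2]. It has recently been used to build spin glasses and associative memories [3,4]. Erba, Pastore and Rotondo [5] proposed that a confocal cavity is glassy even when the atoms form a perfect chain. Their main evidence was a count of energy minima by gradient descent, fitted by $1.16^q$. They suggested that ergodicity is broken as a result.

The question goes back to the sine and cosine models of Marinari, Parisi and Ritort [6]. Parisi and Potters [7] computed the mean number of metastable states after replacing the couplings by a random orthogonal matrix. Degli Esposti, Giardinà, Graffi and Isola [8] kept the deterministic couplings and obtained an exponential estimate, but assumed a central limit theorem and the independence of the stability conditions of different spins. Recent rigorous counts rely on random couplings [9,10]. Universality theorems for Fourier couplings concern finite-time dynamics or high temperature [11,12]. To our knowledge, no superpolynomial lower bound has been proved for the deterministic model.

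In this Letter we prove an exponential bound at positive temperature and a nearly exponential one at $T=0$. The arguments use no replicas, simulations or averages over couplings. Complete proofs are in the Supplemental Materials (SM).

*The model—* The energy of $N$ spins $\sigma_i=\pm1$ is [5]
$$
E=\frac1{2N}\sum_{i,j=0}^{N-1}\cos\!\big[2\pi\alpha\,(i-\tfrac N2)(j-\tfrac N2)\big]\,\sigma_i\sigma_j .
$$
We take $\alpha=p/q$ in lowest terms and $N$ a multiple of $2q$. The energy then depends only on the magnetizations $m_r\in[-1,1]$ of the $q$ sublattices $i\equiv r \pmod q$, which we call sites.

*Variational free-energy of the system—* The paramagnet becomes unstable at $T_c=q^{-1/2}$ [5], so we set $\tau=T/T_c$. As $N\to\infty$, the free energy per atom $(E-TS)/N$ at given $m$ tends to $q^{-3/2}\mathcal F(m)-T\log2$, where
$$
\mathcal F(m)=\tfrac12\,m\cdot Cm+\tau\sum_{r\in\mathbb Z_q}I(m_r),\qquad C_{rs}=\frac{\cos(2\pi prs/q)}{\sqrt q},\tag{1}
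$$
and $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$. The matrix $C$ has norm one. Metastable states are the local minima of $\mathcal F$ on $[-1,1]^q$.

*Exponential number of metastable states at $T>0$—* Let $\phi$ be Euler's function and $\chi_n$ the Jacobi symbol modulo $n$.

**Theorem 1.** *Let $\ell\equiv1\pmod4$ be prime. Let $a_0\equiv1\pmod 4$ be squarefree, with $a_0\ge\ell^3$ and $\phi(a_0)\ge(1-\ell^{-2})a_0$. Take either $q=4\ell a_0$ and any $p$ coprime to $q$, or $q=\ell a_0$ and $\chi_q(p)=-1$. If $10\,\ell^{-1/4}\le\tau\le10^{-2}$, then $\mathcal F$ has at least*
$$
\exp\!\Big(\frac{\tau^3}{10^4\,\ell^2}\,q\Big)\tag{2}
$$
*local minima with positive definite Hessian. They lie in pairwise disjoint boxes. On the boundary of each box, relative to the cube, $\mathcal F$ exceeds its value at the minimum by at least $\tau^3/512$. Each of these minima satisfies $\mathcal F\le(1-1/\ell)\min\mathcal F$.*

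Given $0<\tau\le10^{-2}$, fix any prime $\ell\equiv1\pmod 4$ with $\ell\ge10^4\tau^{-4}$. The admissible $q$ then have positive density among the integers (see SM), and (2) is $e^{cq}$ with $c>0$ independent of $p$ and $q$.

The barriers break ergodicity. Consider any dynamics that preserves the Gibbs measure and flips at most one atom per step. Start it from that measure conditioned on one of the boxes. At fixed $q$ and $N\to\infty$,
$$
\Pr(\text{exit within }t\text{ steps})\le t\,\exp\!\Big[-\frac{\tau^2N}{512\,q}+o(N)\Big].\tag{3}
$$

The mechanism is the following. Write $q=\ell a$, and call a residue class modulo $a$ a column. There is an ordered state built from Jacobi symbols, like the Legendre ground state of Ref. [6]. It exerts a field of size about one on most sites, and no field on the multiples of $\ell$. These interact among themselves with strength only $\ell^{-1/2}$, so they remain paramagnetic, with susceptibility close to $1/\tau$.

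Now align all the ordered sites of one column. The paramagnet responds with a reaction field [13] of size $1/\tau$ on that column, which overcomes the field of the ordered state. The column thus stores one bit.

The difficulty is to store a number of bits proportional to $q$. Rare large fluctuations of the local fields must then be controlled, since a local minimum allows no unstable site at all. We avoid estimating these fluctuations. Instead we minimize $\mathcal F$ plus a price for each sign that differs from a chosen pattern, in the spirit of Refs. [14,15]. A spectral bound shows that the price is high enough to preserve most of the pattern. The reaction field shows that it is too low to hold any site against its local field. The minimizer is therefore a true local minimum of $\mathcal F$.

*Metastable states at $T=0$—* At zero temperature minima can be degenerate. By a metastable state we then mean a nonempty compact set on which the energy is constant, with strictly higher energy on the rest of some neighborhood.

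**Theorem 2.** *Let $q=12\,\ell P$, where $\ell$ and $P$ are primes congruent to $1$ modulo $4$ and $\log^9P\le\ell\le\log^{10}P$. If $P$ is large enough, then for every $p$ coprime to $q$ the energy has at least*
$$
\exp(q/\ell^2)\ \ge\ \exp(q/\log^{20}q)
$$
*pairwise disjoint metastable states.*

Here the sublattice without field responds through a sign function. The factor 12 in $q$ lets us remove its self-interaction exactly and keep the other sites strongly polarized. That the signs of linear measurements retain the signal on average is familiar from one-bit compressed sensing [16]. We need this at every site simultaneously and for deterministic Fourier measurements, which is the content of the Lemma in the SM.

*Discussion and Outlooks—* Theorem 1 turns the proliferation observed in Ref. [5] into a proved property of the model, for arbitrarily large $q$ and in the presence of thermal noise. It also establishes the conjectured breaking of ergodicity, with exponentially many long-lived states close to the equilibrium free energy.

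Three limitations remain. First, at $T=0$ our exponent falls short of linear growth by a power of $\log q$. Second, both constructions need a suitable factorization of $q$, and prime $q$ is not covered. Third, the constants are not optimized: Theorem 1 needs $\ell\ge10^{12}$, and its rate is far below the measured $\log 1.16$. The random-matrix value of Ref. [7], $0.2854$ per spin for $q/2$ independent spins, would give $1.15^q$. Whether this is the true growth rate is open.

---

# Supplemental Materials

We use Gauss's evaluation throughout: for squarefree $n\equiv1\pmod4$, $n>1$, the function $\chi_n$ is even and
$$
\sum_{x\in\mathbb Z_n}\chi_n(x)\cos(2\pi xy/n)=\sqrt n\,\chi_n(y).
$$

## Free energy at $q=\ell a$

Assume the hypotheses of Theorem 1 and set
$$
a=q/\ell,\quad \beta=1/\tau,\quad \epsilon=\ell^{-1/2},\quad \kappa=\frac{\tau^3}{10^3\ell},\quad \mu=\sqrt{1-\tau^2/4},\quad \lambda=\frac\beta2-\frac14 .
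$$
Then $\beta\ge100$, $\epsilon\le\tau^2/100$, $\kappa\ge\ell^{-7/4}$ and $a\ge\ell^3$. The bound on $\phi(a_0)$ forces $\gcd(a,\ell)=1$. We have $x^2/2\le I(x)\le x^2/2+x^4/5$ and $I\le\log 2$. Moreover $\tau I''(x)\ge4\beta$ for $|x|\ge\mu$.

### Symmetric configurations

Label the sites by $(k,j)\in\mathbb Z_\ell\times\mathbb Z_a$. Modulo one, $prs/q\equiv p_1kk'/\ell+p_2jj'/a$, where $p_1\equiv pa^{-1}\pmod\ell$ and $p_2\equiv p\ell^{-1}\pmod a$. Put
$$
A_{jj'}=a^{-1/2}\cos(2\pi p_2jj'/a),\qquad B=\chi_\ell(p_1)A .
$$
All vectors indexed by $j$ will be even under $j\to-j$. On such vectors $A$ is an orthogonal involution.

Let $V$ be the space of configurations with $m(k,j)=u_j,\ v_j$ or $z_j$, according as $\chi_\ell(k)=1,\ -1$ or $0$. Set
$$
s=\tfrac12(u+v),\quad d=\tfrac12(u-v),\quad \ell'=\ell-1,\quad z=\sqrt{\ell'}\,w,\quad \gamma=\sqrt{1-\epsilon^2}.
$$
On $V$, the matrix $C$ is the tensor product of $A$ with the normalized cosine transform of $\mathbb Z_\ell$. The latter maps
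$$
\chi_\ell\mapsto\chi_\ell(p_1)\chi_\ell,\qquad \delta_0\mapsto\epsilon(\delta_0+1_{k\ne0}),\qquad 1_{k\neq0}\mapsto\epsilon(\ell'\delta_0-1_{k\ne0}).
$$
Hence $\nabla\mathcal F(m)\in V$ for $m\in V$, so a critical point of $\mathcal F|_V$ is a critical point of $\mathcal F$. On $V$ the function $\mathcal G=\mathcal F/\ell'$ equals
$$
\mathcal G=\tfrac12 d\cdot Bd+\gamma\,s\cdot Aw+\tfrac\epsilon2(w\cdot Aw-s\cdot As)+\tau\sum_j\Big[\frac{I(u_j)+I(v_j)}2+\frac{I(z_j)}{\ell'}\Big].\tag{S1}
$$

### The ordered state

If $a=a_0$, let $\psi=\chi_a$. Quadratic reciprocity gives $B\psi=\chi_q(p)\psi=-\psi$.

If $a=4a_0$, note that $(1,1,-1,1)$ and $(-1,1,1,1)$ are even eigenvectors of the normalized cosine transform of $\mathbb Z_4$, with eigenvalues $+1$ and $-1$. The tensor product $\psi$ of one of them with $\chi_{a_0}$ therefore satisfies $B\psi=-\psi$.

In both cases replace the zeros of $\psi$ by $1$. This gives an even $b\in\{\pm1\}^{\mathbb Z_a}$ with
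$$
b\cdot(1+B)b=(b-\psi)\cdot(1+B)(b-\psi)\le2\ell^{-2}a.\tag{S2}
$$

Let $f_0$ be the minimum of $\tau I(x)-x^2/2$ on $[0,1]$, attained at $m_*$. Since $m_*=\tanh\beta m_*>1/2$, we have $1-m_*^2\le4e^{-\beta}$, so $m_*>\mu$. Also $-1/2\le f_0\le\tau\log2-1/2$.

## Proof of Theorem 1

### Reference patterns

Let $M=\lfloor\kappa a/2\rfloor$ and $S=\{\pm1,\dots,\pm M\}\subset\mathbb Z_a$. A pattern is an even vector $\theta$ with entries $\pm1$ on $S$ and $0$ elsewhere.

For a uniformly random pattern, $(A\theta)_j$ is a sum of independent random signs with variance at most $2|S|/a$. Its fourth moment is therefore at most $12|S|^2/a^2$. Hence at least $2^{M-1}$ patterns satisfy
$$
\sum_j(A\theta)_j^4\le24|S|^2/a .
$$
Fix one of them. Define a reference configuration by $s=\theta$ and $d=m_*b\,1_{S^c}$, with $w_j=-\beta(A\theta)_j$ when this gives $|z_j|\le1$, and $w_j=0$ otherwise.

By (S2) and $0\le1+B\le2$,
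$$
\tfrac12d\cdot Bd\le-\tfrac12|d|^2+2\ell^{-2}a+2|S|\le-\tfrac12|d|^2+2.01|S|.
$$
With $y=(A\theta)_j$, both choices of $w_j$ satisfy
$$
\gamma yw_j+\frac\tau{\ell'}I(z_j)\le-\frac\beta2y^2+\beta(1-\gamma)y^2+\frac12\ell\beta^3y^4 .
$$
The quartic terms sum to at most $0.012|S|$. The term with prefactor $\epsilon/2$ in (S1) is at most $\epsilon\beta^2|S|\le0.01|S|$. Using $-f_0\le1/2$, we obtain
$$
\mathcal G_{\rm ref}\le af_0+(3-\beta/2)|S|.\tag{S3}
$$

Let $\mathcal D$ be the compact set of configurations in $V\cap[-1,1]^q$ with all $|u_j|,|v_j|\ge\mu$. Let $n_\theta(m)$ count how many of the $2a$ signs of $u$ and $v$ differ from those of the reference. From now on, $m$ is a minimizer of
$$
\mathcal G+\lambda n_\theta\quad\text{on }\mathcal D .
$$
Its value is at most the right side of (S3). No coordinate of $m$ equals $\pm1$, because $I'$ diverges there.

### The minimizer remembers the pattern

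Use $I(z)\ge z^2/2$ and $\|A\|\le1$ in (S1), and minimize over $|w|$. This gives $\mathcal G\ge\sum_jW_j$, where
$$
W_j=\tfrac\tau2\big[I(u_j)+I(v_j)\big]-\tfrac12d_j^2-\tfrac12\beta_+s_j^2,\qquad \beta_+=\frac1{\tau-\epsilon}+\epsilon\le\beta+0.02 .
$$
There are two kinds of column.

- If $u_jv_j<0$, then $\tau I''\ge4\beta$ gives $\frac\tau2[I(d_j+s_j)+I(d_j-s_j)]\ge\tau I(d_j)+2\beta s_j^2$. Hence $W_j\ge f_0+\beta s_j^2$.
- If $u_jv_j>0$, then $d_j^2+s_j^2\le1$ gives $W_j\ge-\beta_+/2\ge f_0-\beta/2+0.48$.

Let $k_1$ count the $j\notin S$ with $u_jv_j>0$. Each of them pays at least $\lambda$. Let $k_2$ count the $j\in S$ at which a sign differs from the reference. Comparison with (S3) yields
$$
0.23\,k_1+\lambda k_2+\beta\sum_{u_jv_j<0}s_j^2\le3|S| .
$$
In particular,
$$
k_2\le|S|/16,\qquad |s|^2\le15|S|.\tag{S4}
$$

Stationarity in $w$ reads $\tau\,\mathrm{artanh}(z_j)/\sqrt{\ell'}=-(\gamma As+\epsilon Aw)_j$. It implies $(\tau-\epsilon)|w|\le|s|$, so
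$$
\sum_jz_j^2\le16\,\ell\beta^2\kappa a=0.016\,\tau a.\tag{S5}
$$
Thus the multiples of $\ell$ are only weakly polarized on average.

### Every other site is strongly polarized

Let $x$ be one of the variables $u_j,v_j$. Let $H=-\mathrm{sgn}(x)(Cm)_r$ be the aligned field on the corresponding sites. Since $|x|$ can be increased within $\mathcal D$, minimality gives
$$
H\le\tau\,\mathrm{artanh}|x|.\tag{S6}
$$

Now reverse $x$ on $O=\{j,-j\}$, so that $\Delta s=-x1_O$ and $\Delta d=\pm x1_O$. At the same time, shift
$$
\Delta w_i=-\beta(1-z_i^2)(A\Delta s)_i .
$$
Then $|\Delta z_i|\le\zeta(1-z_i^2)$, with $\zeta=2\beta/\ell$. Along this shift $1-z^2\ge(1-2\zeta)(1-z_i^2)$, so the new configuration lies in $\mathcal D$.

At fixed $w$, the reversal leaves the entropy unchanged. It changes $\mathcal G$ by at most $|O|(|x|H+2a^{-1/2})$.

The term linear in $\Delta w$ alone vanishes by stationarity. Put $Q=\sum_i(1-z_i^2)(A\Delta s)_i^2$. The remaining terms containing $\Delta w$ contribute at most
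$$
\Big[-\gamma\beta+\frac{\beta}{2(1-2\zeta)}+\frac{\epsilon\beta^2}2\Big]Q\le-\Big(\frac\beta2-0.006\Big)Q .
$$
We have $|A1_O|^2=|O|$ and $|(A1_O)_i|\le|O|a^{-1/2}$. So (S5) gives $Q\ge\mu^2|O|(1-0.032\tau)$, and the last contribution is at most $-|O|(\beta/2-0.024)$.

The price increases by at most $\lambda|O|$. Minimality therefore requires
$$
|x|H\ge\frac\beta2-0.024-\lambda-2a^{-1/2}>\frac15 .
$$
By (S6), $1-x^2\le4e^{-2\beta/5}\le\tau^2/8$. Hence
$$
|x|-\mu\ge\tau^2/16.\tag{S7}
$$
So $m$ is interior to $\mathcal D$, where $n_\theta$ is locally constant. It is a critical point of $\mathcal F|_V$, and hence of $\mathcal F$.

### Stability in all directions, and counting

Let $\mathcal B$ be the box of all $m'\in[-1,1]^q$, symmetric or not, such that $\mathrm{sgn}(m_r)\,m'_r\ge\mu$ whenever $\ell\nmid r$. Split a vector as $(X,Y)$, where $Y$ is its part on the multiples of $\ell$. The block of $C$ on those sites is $\epsilon A$. Throughout $\mathcal B$, the Hessian form of $\mathcal F$ is therefore at least
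$$
(4\beta-1)|X|^2-2|X||Y|+(\tau-\epsilon)|Y|^2\ \ge\ \beta|X|^2+\tfrac\tau3|Y|^2 .
$$
So $m$ is a nondegenerate local minimum, and it is the only critical point in $\mathcal B$. By (S7), on each face $|m'_r|=\mu$ the excess of $\mathcal F$ is at least $\frac\beta2(\tau^2/16)^2=\tau^3/512$.

Different signs of $(u,v)$ give disjoint boxes. By (S4), one box arises from at most $\sum_{i\le M/16}\binom Mi\le2^{0.34M}$ patterns. The number of boxes is thus at least
$$
2^{0.66M-1}\ge2^{M/2}\ge e^{\kappa a/10},
$$
which is (2). Finally, (S3) gives $\mathcal F(m)\le(1-1/\ell)qf_0$, while $\|C\|=1$ gives $\min\mathcal F\ge qf_0$. ∎

### Density of denominators and lifetimes

The integers congruent to $1$ modulo $4$ with no prime factor below $z=10\ell^2$ have positive density. Among them, the fraction that is not squarefree is asymptotically at most $\sum_{n\ge z}n^{-2}\le2/z$. The same bound holds for the mean of $\sum_{P\mid a_0}1/P$, the sum being over primes. Since $1-\phi(a_0)/a_0\le\sum_{P\mid a_0}1/P$, Markov's inequality shows that at least half of these integers are admissible.

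By Stirling's formula, the Gibbs weight $\pi$ of a magnetization vector is proportional to $\exp[-N\mathcal F/(q\tau)+O(q\log N)]$. Let $\partial\mathcal B$ be the set of configurations in $\mathcal B$ that can leave it in one flip. Invariance of $\pi$ bounds the probability of exit within $t$ steps by $t\,\pi(\partial\mathcal B)/\pi(\mathcal B)$. The barrier $\tau^3/512$ then gives (3).

## The reaction field at $T=0$

Notation starts afresh here. Let $P\equiv1\pmod4$ be prime, and set $n=(P-1)/2$, $\Lambda=\log P$, $\chi=\chi_P$ and $c_{rj}=\cos(2\pi rj/P)$. Let $s_1,\dots,s_n$ be independent, each equal to $+1$ or $-1$ with probability $\kappa/2$, and to $0$ otherwise. Assume $\Lambda^{-11}\le\kappa\le\Lambda^{-9}$ and put $\sigma^2=\kappa n$. For constants $D=o(\sigma)$ and $|D_0|\le1$, define
$$
h_j=\sum_{r=1}^ns_rc_{rj}+D\chi(j)+D_0,\qquad \xi_u=\sum_{j=1}^nc_{uj}\,\mathrm{sgn}\,h_j .
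$$

**Lemma.** *There is a deterministic $\Gamma=(1+o(1))\sqrt{n/(\pi\kappa)}$ such that, with probability tending to one as $P\to\infty$:*

*(a) $|\xi_u-\Gamma s_u|\le\Lambda^4\sqrt n$ for all $1\le u\le n$;*

*(b) $|h_j|\le1/2$ for at least $\sqrt n$ of the indices $1\le j\le n$.*

To prove it, we estimate
$$
Z_u(t)=\frac1n\sum_{j=1}^nc_{uj}e^{ith_j},\qquad u\in\mathbb Z_P,
$$
in the norm $\|\cdot\|$ of $L^{2K}$, where $K=\lfloor\Lambda/6\rfloor$. Taking a maximum over $u$ costs only a factor $P^{1/2K}=O(1)$. Set $t_1=\Lambda^2/\sigma$.

### High frequencies

We show that
$$
\|Z_u(t)\|\le2\sqrt{K/n}\qquad\text{for all }u\text{ and }t_1\le t\le\Lambda^7.\tag{S8}
$$
Expand $\mathbb E|Z_u|^{2K}$ over tuples $(j_1,\dots,j_{2K})$, and put $U(r)=\sum_{i\le K}c_{rj_i}-\sum_{i>K}c_{rj_i}$. At most $K!\,n^K$ tuples have $U\equiv0$. Any other tuple contributes, in modulus, at most
$$
n^{-2K}\exp\Big[-\kappa\sum_{r=1}^n\big(1-\cos tU(r)\big)\Big].\tag{S9}
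$$

Consider the frequencies $j$ that actually occur in $U$. Since $16^{2K}<P$, the pigeonhole principle gives a nonzero $\rho\in\mathbb Z_P$ for which every $\rho j/P$ is within $1/16$ of an integer. By doubling $\rho$ repeatedly, we may assume that the largest of these distances lies in $(1/32,1/16]$.

The operator $\Delta U(r)=U(r+\rho)-U(r)$ multiplies the amplitude of each harmonic by at most $1/2$, and that of one harmonic by at least $1/6$. Hence $|\Delta^\nu U|\le2K2^{-\nu}$, and the mean square of $\Delta^\nu U$ on $\mathbb Z_P$ is at least $36^{-\nu}/2$.

Take the least $\nu\ge0$ with $2Kt2^{-\nu}\le\pi$. Then $2^\nu\le1+2Kt$. Let $\delta(r)$ be the distance from $tU(r)$ to $2\pi\mathbb Z$. Because $|t\Delta^\nu U|\le\pi$,
$$
|t\Delta^\nu U(r)|\le\sum_{i=0}^\nu\binom\nu i\delta(r+i\rho).
$$
So the mean square of $\delta$ is at least $\frac12t^2\,144^{-\nu}\ge\frac12t^2(1+2Kt)^{-8}$.

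Now $1-\cos tU\ge2\delta^2/\pi^2$, and $U$ is even with $U(0)=0$. The exponent in (S9) is therefore at most $-c\,\sigma^2t^2(1+2Kt)^{-8}\le-c'\Lambda^4$, for absolute constants $c,c'>0$. Thus $\mathbb E|Z_u|^{2K}\le K!\,n^{-K}+e^{-c'\Lambda^4}$, which proves (S8).

### Low frequencies

Let $0\le t\le t_1$. Note that $t_1=n^{-1/2}\Lambda^{O(1)}$. Reveal the variables $s_r$ in an independent, uniformly random order $r_1,\dots,r_n$. Let $Y_a(u)$ be the conditional expectation of $Z_u(t)$ after $a$ steps. It has the form $\frac1n\sum_jc_{uj}W_j$ with $|W_j|\le1$, so Parseval's identity gives
$$
\sum_{u\in\mathbb Z_P}|Y_a(u)|^2\le2.\tag{S10}
$$

Put $g(x)=1-\kappa+\kappa\cos x$. Since $P$ is prime, $\Phi(t)=\prod_rg(tc_{rj})$ does not depend on $j$. It equals $\exp[-(1+o(1))\sigma^2t^2/4]$, uniformly for $t\le t_1$. Gauss's formula gives
$$
Y_0(0)=\Phi\,e^{itD_0}\cos tD,\qquad Y_0(u)=\frac{\Phi\,e^{itD_0}}{2n}\big[i\sqrt P\,\chi(u)\sin tD-\cos tD\big]\quad(u\neq0).\tag{S11}
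$$

At step $a$, with $r=r_a$, each $W_j$ is multiplied by $e^{its_rc_{rj}}/g(tc_{rj})$. Writing $Y=Y_{a-1}$ and expanding,
$$
\begin{aligned}
Y_a(u)-Y(u)={}&\frac{its_r}2\big[Y(u+r)+Y(u-r)\big]\\
&-\frac{t^2}8(s_r^2-\kappa)\big[2Y(u)+Y(u+2r)+Y(u-2r)\big]+O(t^3).
\end{aligned}\tag{S12}
$$
Each of the three terms has mean zero given $r$ and the past.

We use the Burkholder–Rosenthal inequality [17]. For a martingale with differences $d_a$,
$$
\Big\|\max_b\Big|\sum_{a\le b}d_a\Big|\Big\|\lesssim K\Big(\Big\|\Big(\sum_a\mathbb E_{a-1}|d_a|^2\Big)^{1/2}\Big\|+\big\|\max_a|d_a|\big\|\Big),
$$
with an absolute implied constant.

Since $r_a$ is uniform on $n-a+1$ values, (S10) bounds the conditional variance of the first term in (S12) by $\kappa t^2/(n-a+1)$. These bounds sum to $O(\kappa t^2\Lambda)$. The other terms have total conditional variance $O(nt^4)$, and all jumps are $O(t)$. Hence $\Omega=\max_{a,u}|Y_a(u)-Y_0(u)|$ satisfies
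$$
\|\Omega\|\le n^{-1/2}\Lambda^{O(1)}\le n^{-1/3}.\tag{S13}
$$

Now fix $1\le u\le n$ and apply the inequality a second time. At the step with $r_a=u$, separate the term $\frac{its_u}2Y_{a-1}(0)$. It differs from $\frac{its_u}2Y_0(0)$ by at most $t\Omega$. What remains is still a martingale, and its parts are bounded as follows.

- The first-order part keeps the variance bound $O(\kappa t^2\Lambda)$. By (S11), its jumps are now $O(t\Omega+tn^{-1/2})$.
- The second-order part has jumps $O(t^2)$. By (S10) and (S11), its total conditional variance is $O(t^4(n\Omega^2+\Lambda))$.
- The last part has jumps $O(t^3)$ and total conditional variance $O(nt^6)$.

The first variance dominates all the other contributions, and we obtain
$$
\Big\|Z_u(t)-Y_0(u)-\frac{its_u}2Y_0(0)\Big\|\lesssim\Lambda^{3/2}\kappa^{1/2}\,t.\tag{S14}
$$

### Proof of the Lemma

For $1\le R\le\kappa^{-1/2}$ we use
$$
\mathrm{erf}\frac{Rx}{\sqrt2}=\frac2\pi\int_0^\infty e^{-t^2/2R^2}\frac{\sin tx}t\,dt,\qquad e^{-R^2x^2/2}=\frac{\sqrt{2/\pi}}R\int_0^\infty e^{-t^2/2R^2}\cos tx\,dt .
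$$
The range $t>\Lambda^7$ contributes $O(e^{-\Lambda^2})$ to both integrals. Since $D=o(\sigma)$, dominated convergence gives
$$
\int_0^{t_1}e^{-t^2/2R^2}\,\mathrm{Re}\,Y_0(0)\,dt=(1+o(1))\frac{\sqrt\pi}\sigma .
$$
The second identity, together with (S8) and (S13), yields
$$
\Big\|\sum_je^{-R^2h_j^2/2}-(1+o(1))\frac{\sqrt2\,n}{R\sigma}\Big\|\lesssim\sqrt{\Lambda n}.\tag{S15}
$$
For $R=\Lambda$ the main term is at least $\Lambda^{7/2}\sqrt n$, while the indices with $|h_j|>1/2$ contribute $o(1)$. This proves (b).

For (a), take $R=\kappa^{-1/2}$. We have $|\mathrm{sgn}\,x-\mathrm{erf}(Rx/\sqrt2)|\le e^{-R^2x^2/2}$. By (S15), replacing sgn by erf changes $\xi_u$ by $O(\sqrt{\Lambda n})$ in norm. The smoothed field is
$$
\frac{2n}\pi\int_0^\infty e^{-t^2/2R^2}\,\mathrm{Im}\,Z_u(t)\,\frac{dt}t .
$$
By (S8), the range $t\ge t_1$ contributes $O(\Lambda^{3/2}\sqrt n)$. On $t\le t_1$ we insert (S14):

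- The term containing $s_u$ gives $\Gamma s_u$, with $\Gamma=(1+o(1))\,n/(\sqrt\pi\,\sigma)$.
- Since $|\mathrm{Im}\,Y_0(u)|\lesssim n^{-1/2}t(|D|+1)$, the term $Y_0(u)$ gives $O(\Lambda^2\sqrt n)$.
- The error in (S14) gives $O(\Lambda^{7/2}\sqrt n)$.

Thus $\|\max_u|\xi_u-\Gamma s_u|\|\lesssim\Lambda^{7/2}\sqrt n$, and Markov's inequality proves (a). ∎

## Proof of Theorem 2

### Two coupled halves

Let $J=\sqrt q\,C$. Label the sites by $(r_4;i,k,j)\in\mathbb Z_4\times\mathbb Z_3\times\mathbb Z_\ell\times\mathbb Z_P$. Let $x$ and $y$ be functions of $(i,k,j)$, even in each variable. Set $m=x,\,-y,\,-x,\,-y$ for $r_4=0,1,2,3$ respectively.

Summing over $r_4$ shows that the even sites feel only $y$ and the odd sites only $x$. We may therefore absorb $p$ by rescaling the coordinates $(i,k,j)$ of the odd sites. Let a hat denote the unnormalized cosine transform in all three variables. Then
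$$
m_r(Jm)_r=\begin{cases}-2x\hat y&\text{on even sites},\\ -2y\hat x&\text{on odd sites}.\end{cases}\tag{S16}
$$

### The configurations

Draw $s$ as in the Lemma with $\kappa=1/(100\ell)$, and extend it evenly to the nonzero elements of $\mathbb Z_P$. Let $\rho(0)=1$ and $\rho(\pm1)=-1$. For a sign $x_0$ chosen below, define
$$
x(i,k,j)=\begin{cases}x_0& j=0,\\ \rho(i)\chi(j)& j\ne0,\ k=0,\\ \chi_\ell(k)\chi(j)& j\neq0,\ k\ne0,\ s_j=0,\\ s_j& j\ne0,\ k\neq0,\ s_j\ne0.\end{cases}
$$
By Bernstein's inequality, with probability tending to one, both $\sum_rs_rc_{rj}$ and $\sum_r|s_r|\chi(r)c_{rj}$ are $o(\sqrt P)$ uniformly in $j$. For $j\ne0$, Gauss's formula then gives
$$
\hat x=\begin{cases}2\sqrt P\,\chi(j)& i\ne0,\\ 3\sqrt{\ell P}\,\big[\chi_\ell(k)\chi(j)+o(1)\big]& i=0,\ k\ne0,\\ 6(\ell-1)\,h_j& i=k=0.\end{cases}
$$
Here $h_j$ is as in the Lemma, with $D=-\sqrt P/[6(\ell-1)]=o(\sigma)$ and $D_0=\ell x_0/[2(\ell-1)]$.

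The last value is never zero. It is an integer combination of the $P$-th roots of unity, and such a combination vanishes only if all coefficients are equal. The coefficient of $1$ is divisible by $3$, and the others are not.

Put $y=\mathrm{sgn}\,\hat x$ for $j\ne0$, and for the moment $y=0$ at $j=0$. For every $j$, including $j=0$,
$$
\hat y=\ell\sqrt P\,(3\delta_{i0}-1)\,\delta_{k0}\,\chi(j)+\sqrt{\ell P}\,\chi_\ell(k)\chi(j)+2\xi_j .
$$
Apply the Lemma to both choices of $x_0$, and also with $D_0=0$. Since $\ell\ge\Lambda^9$, part (a) gives
$$
2\xi_j=\sqrt{\ell P}\,\big[\sqrt{200/\pi}\;s_j+o(1)\big]\qquad(j\ne0).
$$
This reaction field exceeds $7\sqrt{\ell P}$ in modulus where $s_j\neq0$, is negligible where $s_j=0$, and is always $o(\ell\sqrt P)$. Hence $x\hat y\ge\frac12\sqrt{\ell P}$ whenever $j\ne0$.

At $j=0$ we have $\hat y=2\xi_0$. Since $|D_0|>1/2$, part (b) with $D_0=0$ shows that changing $x_0$ from $-1$ to $+1$ raises $\xi_0$ by at least $2\sqrt n$. We can therefore choose $x_0$ so that $x_0\xi_0\ge\sqrt n$.

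### The remaining sites, and counting

It remains to fix the set $\mathcal Z$ of the $6\ell$ odd multiples of $P$. Their values change any component of $Jm$ by at most $6\ell$. Outside $\mathcal Z$, the quantities in (S16) are at most $-\sqrt n$, except possibly on the odd multiples of $3\ell$, where they are strictly negative.

Those exceptional sites do not couple to $\mathcal Z$ at all. For odd $r'$ and $s'$,
$$
J_{3\ell r',\,Ps'}=\cos(\pi pr's'/2)=0 .
$$
So $m_r(Jm)_r<0$ for every $r\notin\mathcal Z$, whatever the values on $\mathcal Z$.

Let $\mathcal M_s$ be the compact set of configurations obtained by minimizing the energy over $[-1,1]^{\mathcal Z}$ with all other coordinates fixed. By continuity, the strict inequalities persist near $\mathcal M_s$. There, returning the coordinates outside $\mathcal Z$ to their values $\pm1$ strictly lowers the energy, unless they already have those values. Thus $\mathcal M_s$ is a metastable state. Different $s$ give different $x$, and hence disjoint states.

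For large $P$, with probability at least $1/2$, the construction succeeds and $s$ has at least $\kappa n/2$ nonzero entries. Each such $s$ has probability at most $\kappa^{\kappa n/2}$, so there are at least $\frac12\kappa^{-\kappa n/2}$ of them. Since $\kappa n\sim q/(2400\,\ell^2)$ and $\kappa\to0$, this exceeds $\exp(q/\ell^2)$ for large $P$. ∎
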